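\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theo}{Theorem}[section]
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[theo]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\dG}{\mathrm{d}\Gamma}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\wick}[1]{{:}\,#1\,{:}}
\DeclareMathOperator{\infspec}{inf\,spec}
\DeclareMathOperator{\dist}{dist}
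\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\arcosh}{arcosh}

\begin{document}

\title[The Q-Ball in Two Space-Time Dimensions]{The Q-Ball in Two Space-Time Dimensions: Quantum Corrections to the Classical Mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the $U(1)$-invariant $\varphi^6$ quantum field theory in two space-time dimensions, without ultraviolet cutoff. We prove that the lowest energy at a charge of order $1/\hbar$ is the energy of the classical Q-ball plus its one-loop correction, with an error that vanishes as $\hbar\to0$ uniformly in the volume. It follows that the quantum Q-ball is energetically stable against every decay into charged fragments.
\end{abstract}

\maketitle

\section{Introduction}

A complex scalar field whose self-interaction is attractive at small amplitudes can hold a given amount of $U(1)$ charge at a lower energy in a single lump than in free mesons. The lump rotates in the internal plane with a frequency below the meson mass. These non-topological solitons, or Q-balls, go back to \cite{GRosen,FLS,Coleman} and have been studied widely in particle physics and cosmology (see \cite{LeePang} for a review). As solutions of the classical field equation they are well understood, including their orbital stability \cite{GSS}.

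The quantum theory depends on a dimensionless parameter $\hbar$, and a classical Q-ball should correspond to a bound state of about $1/\hbar$ mesons. Semiclassical quantization \cite{RW,FLS} predicts that the mass of the lightest state with such a charge is the classical energy, of order $1/\hbar$, plus the zero-point energy of the fluctuations, of order one. The second term matters for stability, since the energy needed to remove one meson is also of order one. Quantum effects on stability were investigated in the one-loop and Hartree approximations in \cite{Graham,TW}. Recently, Evslin et al.\ \cite[Section 6]{Evslin} singled out as a key question whether the quantum Q-ball in two space-time dimensions radiates spontaneously. They point out that an infrared divergence of the zero-point energy could in principle defeat the classical binding.

The rigorous results closest to this problem are of three kinds. For weakly coupled $P(\varphi)_2$ models, cluster expansions \cite{GJS} and Bethe--Salpeter equations describe bound states of two or three mesons \cite{DE,Neves}, with the number of mesons fixed as the coupling goes to zero. For topological solitons, the kink mass was estimated in \cite{BFG}, and its one-loop shift was derived in \cite{Stuart} from the dynamics of the spatially cut-off theory. Finally, the semiclassical limit of the vacuum energy in a fixed volume, or with a fixed spatial cutoff, was found in \cite{Aida1,Aida2}. We know of no rigorous result on the mass of a quantum Q-ball, even to leading order.

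Here we prove the predicted formula for the sextic model, uniformly in the volume, and deduce that all decays into charged fragments are energetically forbidden. There are two main difficulties. The Q-ball minimizes the energy only at fixed charge, and becomes a saddle point once the constraint is replaced by a chemical potential. Moreover, in a large volume it has to be found inside a vacuum that has extensive energy and contains fluctuations of arbitrary size. The main new ingredient is a finite-size criterion for charged sectors. It locates the charge by a sequence of measurements on decreasing length scales, and requires neither a cluster expansion nor a mass gap as input.

\section{Setting and Main Results}

\subsection{The Model}
Let $\T_L=\R/L\Z$ with $L\geq10$, and let $d(x,y)$ be the distance on $\T_L$. We regard the field as $\R^2$-valued and write $J$ for the rotation of $\R^2$ by $\pi/2$. Let $\cF_L$ be the bosonic Fock space over $L^2(\T_L;\mathbb C^2)$, with creation and annihilation operators $a^\dagger,a$ and number operator $N$. With $\omega=(1-\partial_x^2)^{1/2}$, we set
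\[
\varphi=(2\omega)^{-1/2}(a+a^\dagger),\quad \pi=-i(\omega/2)^{1/2}(a-a^\dagger),\quad H_0=\dG(\omega),\quad Q=\int J\varphi\cdot\pi=\dG(\sigma),
\]
where $\sigma=iJ$. The charge $Q$ generates the rotations of the field and has spectrum $\Z$. In the Schr\"odinger representation $\cF_L=L^2(\gamma)$, where $\gamma$ is the centered Gaussian measure with covariance $(2\omega)^{-1}$, and $\av{\Psi,H_0\Psi}=\frac12\int\|\nabla\Psi\|^2d\gamma$. Here $\nabla$ is the $L^2$-gradient with respect to $\varphi$.

Throughout the paper we fix $0<g<3/4$ and define, for $v\in\R^2$,
\[
W(v)=g\left(\tfrac12|v|^6-|v|^4\right),\qquad U(v)=\tfrac12|v|^2+W(v).
\]
We also write $U(t)$ for the value at $|v|=t$. In terms of the rescaled field $\phi=\sqrt\hbar\,\varphi$, the Hamiltonian is
\begin{equation}
H_L=H_0+V,\qquad V=\frac1\hbar\int_{\T_L}\wick{W(\phi(x))}\,dx,
\end{equation}
with Wick ordering relative to the Fock vacuum.

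For fixed $L$ and $\hbar$ we use the following standard facts \cite{SHK,Simon}, in whose proofs the number of field components plays no role. The operator $H_L$ is essentially self-adjoint on $D(H_0)\cap D(V)$, is bounded below, and has compact resolvent. Its lowest eigenvalue $E_L$ is simple, with a positive normalized eigenvector $\Omega_L$, so that $Q\Omega_L=0$. By the higher order estimates \cite{LRosen,DG}, all eigenvectors belong to\footnote{Alternatively, eigenvectors lie in every $L^p(\gamma)$, $p<\infty$, by hypercontractivity, and each iteration of $\Psi=(H_0+1)^{-1}(E+1-V)\Psi$ gains one Malliavin derivative.}
\[
\cD=\bigcap_{p\geq0}D\big(N^p(H_0+1)^{1/2}\big).
\]
We write $K=H_L-E_L\geq0$. Our object of interest is the lowest energy above the vacuum at charge $k$,
\begin{equation}
M_L(k)=\infspec K\big|_{Q=k},\qquad k\in\Z .
\end{equation}
By charge conjugation, $M_L(-k)=M_L(k)$. The mass at charge $k$ is obtained by letting $L\to\infty$ at fixed $\hbar$.

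\begin{rem}
A potential $\frac12m^2|\varphi|^2-a_4|\varphi|^4+a_6|\varphi|^6$ with positive coefficients takes the above form in units where $m=1$, with $\hbar=2a_6/a_4$ and $g=a_4^2/(2a_6m^2)$. The condition $g<3/4$ says exactly that $U'(t)>0$ for all $t>0$.
\end{rem}

\subsection{Classical Functionals}
For $v\in H^1(\R;\R^2)$, $p\in L^2(\R;\R^2)$ and $q\geq 0$, let
\[
\mathcal H(v,p)=\int\tfrac12|p|^2+\tfrac12|v'|^2+U(v),\qquad \cE(q)=\inf\{\mathcal H(v,p):\av{Jv,p}=q\}.
\]
With $U_\mu(v)=U(v)-\frac12\mu^2|v|^2$ and $S_\mu(v)=\int\frac12|v'|^2+U_\mu(v)$, we have
\begin{equation}\label{eq:square}
\mathcal H(v,p)-\mu\av{Jv,p}=\tfrac12\|p-\mu Jv\|^2+S_\mu(v).
\end{equation}
Let $\mu_0=\sqrt{1-g}>1/2$, and parametrize $\mu\in[\mu_0,1]$ by $\mu^2=1-g+gw^2$ with $w\in[0,1]$. For $\mu_0<\mu<1$, the Q-ball of frequency $\mu$ has the profile
\begin{equation}
u_\mu(x)=\Big(\frac{1-w^2}{1+w\cosh(2\sqrt{1-\mu^2}\,x)}\Big)^{1/2}e_1 .
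\end{equation}
The next statement is well known. We include a proof since we need its steps later.

\begin{prop}[Classical Q-Balls]\label{prop:classical}
For each $q>0$ there is a unique $\mu=\mu(q)\in(\mu_0,1)$ with $\mu\|u_\mu\|^2=q$, and $\cE(q)=\mathcal H(u_\mu,\mu Ju_\mu)$. The function $\cE$ is strictly concave, with $\cE(0)=0$, $\cE'(q)=\mu(q)$ and $\cE'(0+)=1$.
\end{prop}

To describe the quantum correction, let $\mu=\mu(q)$ and $u=u_\mu$. On the Fock space over $L^2(\R;\mathbb C^2)$, consider
\begin{equation}\label{eq:H2}
H_2=\dG(\omega-\mu\sigma)+\frac12\int\wick{\varphi\cdot W''(u)\varphi}\,,\qquad Q_1=\pi(Ju)+\mu\varphi(u),
\end{equation}
where $W''$ is the Hessian matrix of $W$. These are the quadratic part of the Hamiltonian in the frame rotating with the Q-ball, and the linear part of the charge. We define
\begin{equation}\label{eq:B}
\B=H_2+\beta\,\varphi(u)Q_1,\quad \beta=\frac{2\mu}{\|u\|^2},\qquad\qquad \cE_1(q)=\infspec\B .
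\end{equation}
The factors $\varphi(u)$ and $Q_1$ commute, and $\B$ is understood as a quadratic form on the form domain of $H_0$. We show in Proposition \ref{prop:hessian} that $\cE_1(q)$ is finite. As explained in Remark \ref{rem:oneloop}, it is the zero-point energy of $H_2$ under the linearized charge constraint $Q_1=0$, that is, the one-loop energy of the Q-ball.

\subsection{Main Result}

\begin{theo}\label{theo:main}
Let $q>0$, and let $k=k(\hbar)$ be integers with $\hbar k\to q$ as $\hbar\to0$. Then
\begin{equation}\label{eq:main}
\lim_{\hbar\to0}\ \sup_{L\geq\hbar^{-3/2}}\Big|M_L(k)-\frac{\cE(\hbar k)}{\hbar}-\cE_1(q)\Big|=0 .
\end{equation}
\end{theo}

There is no upper restriction on $L$. Hence the formula holds for the infinite-volume mass, whether one defines it as $\liminf_{L\to\infty}M_L(k)$ or as $\limsup_{L\to\infty}M_L(k)$. Since the error is $o(1)$, it resolves the loss of a single meson.

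\begin{cor}[Stability]\label{cor:stability}
Let $q$ and $k$ be as in Theorem \ref{theo:main}, and let $\varepsilon>0$. If $\hbar$ is small enough, then for all $L\geq\hbar^{-3/2}$ and all decompositions $k=n_1+\dots+n_r$ into $r\geq2$ non-zero integers,
\[
\sum_{i=1}^rM_L(n_i)\geq M_L(k)+1-\mu(q)-\varepsilon .
\]
\end{cor}

For the sextic model this answers the question of \cite{Evslin} at the level of energies. The zero-point energy has no infrared divergence, the Q-ball states of Section \ref{sec:upper} reach the bottom of their charge sector up to an arbitrarily small error, and this bottom lies at least $1-\mu(q)-o(1)$ below every fragmentation threshold.

\begin{rem}
Our results concern the bottom of the spectrum in each sector. We do not prove the further statement that it is an isolated mass shell of the infinite-volume theory.
\end{rem}

We write $\av{A}$ for the expectation of $A$ in the state under discussion, and $a\lesssim b$ for $a\leq Cb$. Constants $c,C>0$ may depend on $g$ and $q$, but never on $\hbar$ or $L$. We always take $\hbar$ small, $o(1)$ refers to $\hbar\to0$ uniformly in $L$, and
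\[
\ell=\hbar^{-3/2}.
\]

\subsection{Proof Strategy and Structure of the Paper}
Section \ref{sec:classical} treats the classical problem: a strict energy gap away from the manifold of Q-balls, coordinates near it, and the Hessian.

Section \ref{sec:apriori} contains estimates that are uniform in $L$. In any state of finite energy we write the field as a free field plus a random $H^1$ function, using F\"ollmer's drift \cite{Follmer,Lehec}. Wick products are then estimated pathwise, as in the variational method of Barashkov and Gubinelli \cite{BG}. This leads to bounds on local particle numbers in terms of $K$. Bounds of this kind go back to \cite{GJ3,Spencer}, but we need their dependence on $\hbar$.

Theorem \ref{theo:main} is proved in Section \ref{sec:proof}. The upper bound (Section \ref{sec:upper}) uses a local modification of the interacting vacuum. For the lower bound, we first reduce the problem to the circle $\T_\ell$ (Section \ref{sec:reduction}). This length is large enough for the energy per unit length of the Q-ball to be small, and small enough for the vacuum energy to be $o(1)$. The reduction plays the role of a finite-size criterion such as that of \cite{Knabe}, with charge conservation in place of frustration-freeness. It uses the geometric localization of \cite{DG}, and IMS localization in functions of the particle positions, which was applied to a translation-invariant polaron in \cite{BS}.

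On $\T_\ell$ (Section \ref{sec:lower}) we split configuration space into a tubular neighborhood of the manifold of minimizers, measured in a weak norm, and its complement. We take this decomposition, and the use of a projection onto the manifold, from \cite{FS}. The unstable direction is removed by a Lagrange multiplier that depends on the field.

\section{Properties of the Classical Functionals}\label{sec:classical}

\subsection{Proof of Proposition \ref{prop:classical}}
We have $2U_\mu(t)=gt^2((1-t^2)^2-w^2)$. A computation gives $|u_\mu'|^2=2U_\mu(u_\mu)$, and hence
\begin{equation}\label{eq:profile}
-u_\mu''+\nabla U(u_\mu)=\mu^2u_\mu .
\end{equation}
For $\mu\in[\mu_0,1]$ let
\[
T(\mu)=2\int_0^{\sqrt{1-w}}\sqrt{2U_\mu(t)}\,dt=\sqrt g\int_w^1\sqrt{s^2-w^2}\,ds .
\]
For $\mu_0<\mu<1$ we have $S_\mu(u_\mu)=T(\mu)$ and $-T'(\mu)=\mu\|u_\mu\|^2=\mu g^{-1/2}\arcosh(1/w)$. Since $\arcosh(1/w)\leq\sqrt{1-w^2}/w$, the logarithmic derivative of this quantity with respect to $w$ is
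\[
\frac{gw}{\mu^2}-\frac1{w\sqrt{1-w^2}\,\arcosh(1/w)}\leq\frac12\sqrt{\frac g{1-g}}-1<0 .
\]
Thus
\begin{equation}\label{eq:VK}
\frac{d}{d\mu}\big(\mu\|u_\mu\|^2\big)<0,
\end{equation}
and $\mu\|u_\mu\|^2$ decreases from $\infty$ to $0$. In particular, $\mu q+T(\mu)$ is strictly convex in $\mu$, with its minimum at $\mu(q)$.

Now let $\hat\mu(s)=(1-g+g(1-s^2)_+^2)^{1/2}$. This is the largest $\mu$ for which $U_\mu\geq0$ on $[0,s]$. If $v\in H^1(\R;\R^2)$ and $\hat\mu=\hat\mu(\|v\|_\infty)$, then
\begin{equation}\label{eq:modica}
S_{\hat\mu}(v)\geq\int|v'|\sqrt{2U_{\hat\mu}(v)}\geq T(\hat\mu),
\end{equation}
because $|v|$ rises from $0$ to its maximum and returns. By \eqref{eq:square}, $\cE(q)=\min_\mu(\mu q+T(\mu))$, and all claims follow. \qed

\subsection{The Manifold of Minimizers}\label{sec:manifold}
We use the following notation whenever a family of charges $q_\hbar\to q>0$ is given. We put $\mu=\mu(q_\hbar)$. We let $u$ be $u_\mu$ multiplied by an even cutoff function, smooth on the scale $\ell$, that equals one on $[-\ell/8,\ell/8]$ and vanishes outside $[-\ell/4,\ell/4]$. We view $u$ as a function on $\T_L$ for any $L\geq\ell$. It satisfies \eqref{eq:profile}, $S_\mu(u)=T(\mu)$ and $\mu\|u\|^2=q_\hbar$ up to errors $O(e^{-c\ell})$. For $\tau=(y,\theta)\in\T_\ell\times\R/2\pi\Z$ we set $u^\tau=e^{\theta J}u(\cdot-y)$. We denote the set of all $u^\tau$ by $\cO_\ell$, and the distance in the supremum norm by $\dist_\infty$.

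The first lemma says that the amplitude of a field suffices to choose a Lagrange multiplier that detects its distance from $\cO_\ell$.

\begin{lem}\label{lem:gap}
For each $\delta>0$ there are $c_\delta,\delta'>0$ and numbers $\mu_s\in(0,1)$, $s\geq0$, such that the following holds for small $\hbar$. If $v\in H^1(\T_\ell;\R^2)$ satisfies $\dist_\infty(v,\cO_\ell)\geq\delta$ and $|\|v\|_\infty-s|\leq\delta'$, then
\[
\mu_sq+S_{\mu_s}(v)\geq\cE(q)+c_\delta .
\]
\end{lem}

\begin{proof}
We first work on $\R$. Let $u_*=u_{\mu(q)}$, let $\cO$ be its orbit under translations and rotations, and assume $\dist_\infty(v,\cO)\geq\delta/4$. Put $\hat\mu=\hat\mu(\|v\|_\infty)$ and $\Delta(v)=\hat\mu q+S_{\hat\mu}(v)-\cE(q)\geq0$. We claim that for some $c_1>0$ independent of $v$,
\begin{equation}\label{eq:alternative}
\Delta(v)\geq c_1\qquad\text{or}\qquad\hat\mu\|v\|^2\geq q+c_1 .
\end{equation}
Otherwise there is a sequence with $\Delta(v_n)\to0$ and $\limsup\hat\mu_n\|v_n\|^2\leq q$. By \eqref{eq:modica}, $\hat\mu_n\to\mu(q)$, so $\|v_n\|_\infty\to|u_*(0)|$, and $v_n$ is bounded in $H^1$. We may assume that $v_n(0)=\|v_n\|_\infty e_1$ and that $v_n$ has a weak limit $v$. Then $v(0)=u_*(0)$, $\|v\|_\infty=|u_*(0)|$ and $\|v\|\leq\|u_*\|$. By Fatou's lemma, equality holds for $v$ throughout \eqref{eq:modica}. Hence $v$ has constant direction, $|v|$ is monotone on each half-line, and $|v'|^2=2U_{\mu(q)}(v)$. So $v$ is obtained from $u_*$ by inserting a constant piece at the maximum. Since $\|v\|\leq\|u_*\|$, this piece has length zero. Thus $v=u_*$ and $v_n\to u_*$ in $L^2$, hence uniformly. This contradiction proves \eqref{eq:alternative}.

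For $\nu=\hat\mu-\varepsilon$ we have
\[
\nu q+S_\nu(v)-\cE(q)=\Delta(v)+\varepsilon\big[(\hat\mu-\varepsilon/2)\|v\|^2-q\big].
\]
By \eqref{eq:alternative}, there are small $\varepsilon_0,c_\delta>0$ such that this is at least $2c_\delta$ for all $\varepsilon\in[\varepsilon_0/2,2\varepsilon_0]$. We set $\mu_s=\hat\mu(s)-\varepsilon_0$, and choose $\delta'$ so that $\hat\mu$ varies by at most $\varepsilon_0/2$ on intervals of length $\delta'$.

Now let $v$ be a function on $\T_\ell$ as in the statement. Then $U_{\mu_s}(v)\gtrsim\varepsilon_0|v|^2$, so we may assume that $\|v\|$ is bounded, and there is a point where $|v|^2=O(1/\ell)$. We cut the circle there and extend $v$ to $\R$, interpolating linearly to zero on two unit intervals. This changes $S_{\mu_s}$ by $O(1/\ell)$ and preserves $\|v\|_\infty$. If the extension were within $\delta/4$ of an element of $\cO$, that element would be smaller than $\delta/4+o(1)$ beyond the two cut points. We would then have $\dist_\infty(v,\cO_\ell)\leq\delta/2+o(1)$, which is excluded. So the bound on $\R$ applies.
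\end{proof}

\begin{lem}\label{lem:tube}
There is $\delta_0>0$ such that the following holds for small $\hbar$. On the set of continuous $v$ with $\dist_\infty(v,\cO_\ell)<\delta_0$ there is a smooth map $v\mapsto\tau=\tau(v)$, with $L^2$-gradient bounded by $C$, such that
\[
\av{v-u^\tau,\partial_\tau u^\tau}=0,\qquad\|v-u^\tau\|_\infty\lesssim\dist_\infty(v,\cO_\ell).
\]
\end{lem}

\begin{proof}
Let $\|v-u^{\tau_0}\|_\infty=\varepsilon<\delta_0$. The derivatives of $u^\tau$ are bounded in $L^1\cap L^\infty$. So the map $\tau\mapsto\av{v-u^\tau,\partial_\tau u^\tau}\in\R^2$ is $O(\varepsilon)$ at $\tau_0$, and its Jacobian is $-\mathrm{diag}(\|u'\|^2,\|u\|^2)+O(\varepsilon+|\tau-\tau_0|)$. It therefore has exactly one zero in a ball of fixed radius about $\tau_0$, at distance $O(\varepsilon)$ from $\tau_0$. This zero does not depend on the choice of $\tau_0$, since $\|u^\tau-u^{\tau'}\|_\infty\gtrsim\min\{1,|\tau-\tau'|\}$. The implicit function theorem gives smoothness and the gradient bound.
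\end{proof}

\subsection{The Hessian}
Let $Z=\varphi(u')^2+\varphi(Ju)^2$. This operator measures the two zero modes.

\begin{prop}\label{prop:hessian}
On the line, with $\mu=\mu(q)$ and $u=u_\mu$, the form $\B$ is bounded below, and $\B+Z\geq cH_0-C$.
\end{prop}

\begin{proof}
Replacing $(\varphi,\pi)$ by real functions $(\eta,p)$ turns $\B$ into
\begin{equation}\label{eq:symbol}
\tfrac12\big\|p-\mu J\eta+\beta\av{u,\eta}Ju\big\|^2+\tfrac12\av{\eta,\cL\eta}+\beta\mu\av{u,\eta}^2,
\end{equation}
where $\cL=-\partial_x^2+1-\mu^2+W''(u)=\cL_+\oplus\cL_-$ according to the directions $e_1,e_2$. Both operators have essential spectrum $[1-\mu^2,\infty)$, and $\cL_+u'=0$, $\cL_-Ju=0$. By Sturm's theorem $\cL_-\geq0$, while $\cL_+$ has exactly one negative eigenvalue, with an even eigenfunction. Both kernels are one-dimensional.

Differentiating \eqref{eq:profile} gives $\cL_+\partial_\mu u=2\mu u$. So \eqref{eq:VK} reads $1+2\beta\mu\av{u,\cL_+^{-1}u}<0$. On even functions, $\cL_++t|u\rangle\langle u|$ has a kernel only for $t=-1/\av{u,\cL_+^{-1}u}\in(0,2\beta\mu)$. At this value its lowest eigenvalue crosses zero, so it is strictly positive for $t=2\beta\mu$. Consequently \eqref{eq:symbol} is non-negative, and its kernel is spanned by $(u',\mu Ju')$ and $(Ju,-\mu u)$. After adding $\av{u',\eta}^2+\av{Ju,\eta}^2$, it dominates a multiple of $\|\eta\|_{H^1}^2+\|p\|^2$.

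We now use the following bound from \cite{NNS}. Let $\mathsf h\geq c>0$, let $\mathsf k$ be symmetric and Hilbert--Schmidt, and assume that $\av{\zeta,\mathsf h\zeta}+\re\av{\zeta,\mathsf k\bar\zeta}\geq0$ for all $\zeta$. Then the normal-ordered quantization of this form is at least $-\frac12\mathrm{Tr}(\mathsf k^*\mathsf h^{-1}\mathsf k)$. (Indeed, the assumption gives $\mathsf k^*\mathsf h^{-1}\mathsf k\leq\bar{\mathsf h}$, and one expands the square of $\mathsf h^{1/2}a+\mathsf h^{-1/2}\mathsf ka^\dagger$.)

Up to a constant, $\B$ is $\dG(\omega-\mu\sigma)$ plus normal-ordered quadratic terms with square-integrable kernels. Its one-body part $\mathsf h$ is the average of \eqref{eq:symbol} over $\zeta$ and $i\zeta$, where $\zeta=(\omega/2)^{1/2}\eta+i(2\omega)^{-1/2}p$. The symplectic form vanishes on the kernel of \eqref{eq:symbol}, so this kernel cannot contain both $\zeta\neq0$ and $i\zeta$. Thus $\mathsf h\geq0$ has no kernel. Being a compact perturbation of $\omega-\mu\sigma\geq1-\mu$, it satisfies $\mathsf h\geq c$. The bound therefore applies to $\B$. It also applies to $\B+Z-cH_0$ for small $c$.
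\end{proof}

\begin{rem}\label{rem:oneloop}
The vector inside the norm in \eqref{eq:symbol} has component $Q_1/\|u\|$ along $Ju$. The remaining terms commute with the conjugate pair $Q_1$, $\varphi(Ju)$, which represents the charge and the phase. Hence $\B$ is the sum of $Q_1^2/(2\|u\|^2)$ and an operator on the other degrees of freedom. By \eqref{eq:B}, that operator is $H_2$ restricted to $Q_1=0$.
\end{rem}

We recall a standard construction \cite{DG}. If $B$ is a contraction between one-particle spaces, we can second quantize the isometry $f\mapsto Bf\oplus(1-B^*B)^{1/2}f$ and trace out the second factor. This maps a state to a mixed state, which we call its \emph{$B$-localization}. Normal-ordered expectations in it are obtained by the substitution $a\to Ba$.

\begin{cor}\label{cor:circle}
Define $\B_\ell$ and $Z$ on $\cF_\ell$ by the above formulas, with $\mu$ and $u$ as in Section \ref{sec:manifold}. Then, for $0\leq t\leq1$,
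\[
\B_\ell+tZ\geq\cE_1(q)+t(cH_0-C)-o(1)(N+1).
\]
\end{cor}

\begin{proof}
On the line, the inequality holds without the last term by Proposition \ref{prop:hessian} and convex combination, and we may take $c\leq1-\mu$. Let $j_1^2+j_2^2=1$ be a partition of unity on $\T_\ell$, smooth on the scale $\ell$, with $j_1=1$ on $[-\ell/8,\ell/8]$ and $j_1=0$ outside $[-\ell/4,\ell/4]$. The kernel of $\omega$ decays exponentially (see \eqref{eq:kernels}), so $\omega=j_1\omega_\R j_1+j_2\omega j_2+o(1)$ in norm, where $\omega_\R$ is the operator on the line. Also $j_2((1-tc)\omega-\mu\sigma)j_2\geq0$. All other terms have kernels that converge in $L^2$ to those on the line, and the constants converge as well. Hence the expectation of $\B_\ell+t(Z-cH_0)$ is, up to $o(1)\av{N+1}$, at least the expectation of its counterpart on the line in the $j_1$-localized state.
\end{proof}

\section{Estimates Uniform in the Volume}\label{sec:apriori}

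We split $\T_L$ into $\lfloor L\rfloor$ equal cells, one of them centered at $0$. Sums over $x$ run over the centers of the cells, and $B_x$ is the arc of radius $2$ about $x$. We write
\[
e(h)=\int_{\T_L}|h'|^2+|h|^2+|h|^6,
\]
and $e_x(h)$ for the same integral over $B_x$. A normalized vector $\Psi$ is \emph{admissible} if $\av{H_0}<\infty$ and $\int|V||\Psi|^2d\gamma<\infty$. For such vectors $\av{H_L}$ means $\av{H_0}+\av V$.

\subsection{A Classical Representation of Quantum States}

\begin{lem}\label{lem:coupling}
Let $\Psi$ be admissible. There are random variables $X$, with law $\gamma$, and $\zeta\in H^{1/2}(\T_L;\mathbb C^2)$ with the following properties. If $h=\sqrt{2\hbar}\,\omega^{-1/2}\re\zeta$, then $\sqrt\hbar X+h$ has the law of $\phi$ in the state $\Psi$. Moreover,
\begin{equation}\label{eq:jensen}
\E\av{\zeta,A\zeta}\leq\av{\dG(A)}
\end{equation}
for every quadratic form $0\leq A\lesssim\omega$. In particular, for $0\leq\mu\leq1$,
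\begin{equation}\label{eq:free}
\hbar\av{H_0-\mu Q}\geq\tfrac12\E\big[\|h'\|^2+(1-\mu^2)\|h\|^2\big].
\end{equation}
\end{lem}

\begin{proof}
We regard $\Psi$ as a function of the white noise $(2\omega)^{1/2}\varphi=a+a^\dagger$. Then $a$ is the Malliavin derivative. Let $(b_t)_{t\in[0,1]}$ be a cylindrical Brownian motion on $L^2(\T_L;\R^2)$ under $\mathbb P_0$, with filtration $\mathcal G_t$, and let $\mathbb P=|\Psi(b_1)|^2\mathbb P_0$. Put $z=(a\Psi/\Psi)(b_1)$, which is defined $\mathbb P$-almost surely, and $z_t=\E[z\,|\,\mathcal G_t]$, where $\E$ refers to $\mathbb P$. Clearly $\E\av{z,Az}\leq\av{\dG(A)}$.

The function $|\Psi|^2$ has the integrable derivative $2\re(\bar\Psi\,a\Psi)$. By the Clark--Ocone formula, which holds under this condition \cite{KOL}, the density $m_t$ of $\mathbb P$ on $\mathcal G_t$ satisfies $dm_t=m_t\av{2\re z_t,db_t}$. By Girsanov's theorem, $\tilde b_t=b_t-\int_0^t2\re z_s\,ds$ is a Brownian motion under $\mathbb P$. We take $X=(2\omega)^{-1/2}\tilde b_1$ and $\zeta=\int_0^1z_t\,dt$. Then \eqref{eq:jensen} is Jensen's inequality.

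Finally, with $p=\sqrt{2\hbar}\,\omega^{1/2}\im\zeta$ we have $\hbar\av{\zeta,(\omega-\mu\sigma)\zeta}=\frac12\|h\|_{H^1}^2+\frac12\|p\|^2-\mu\av{Jh,p}$. Minimizing over $p$ gives \eqref{eq:free}.
\end{proof}

\begin{lem}\label{lem:wick}
Let $P(y,v)$ be a polynomial in $v\in\R^2$ whose monomials have degrees between $3$ and $6$. Assume that on $B_x$ its coefficients and their $y$-derivatives are bounded by $c_x$, and those of the cubic monomials by $c_x'$. Then, in the setting of Lemma \ref{lem:coupling}, $\E\,e(h)<\infty$ and
\[
\Big|\Big\langle\int\wick{P(y,\phi)}\,dy\Big\rangle-\E\int P(y,h)\,dy\Big|\lesssim\sum_x\big(\hbar^{1/4}c_x\,\E\,e_x(h)+\hbar^{11/4}c_x+\hbar^{7/4}c_x'\big).
\]
\end{lem}

\begin{proof}
The covariance of $X$ has a logarithmic singularity, uniformly in $L$. By hypercontractivity and Besov embedding, the local $B^{-1/8}_{\infty,\infty}$-norms of its Wick powers therefore have bounded moments of all orders (as in \cite{DPD}). By duality and interpolation there are random variables $\xi_x$, with all moments bounded uniformly in $x$ and $L$, such that
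\[
\Big|\int f\,\wick{X^\alpha}\Big|\leq\xi_x\|f\|_1^{3/4}\|f'\|_1^{1/4}
\]
for $1\leq|\alpha|\leq5$ and $f\in W^{1,1}$ supported in $B_x$.

We expand $\wick{P(y,\sqrt\hbar X+h)}$ by the binomial formula, which is justified by mollification since $h\in H^1$. The terms without $X$ give $P(y,h)$, and the terms without $h$ have mean zero. Consider a term of degree $i\geq1$ in $X$ and $m\geq1$ in $h$, localized to $B_x$ by a smooth partition of unity. If $e_x\leq1$ or $m=1$, the integrals of $|h|^m$ and $|h|^{m-1}|h'|$ over $B_x$ are $O(e_x^{m/2})$. If $e_x\geq1$, they are $O(e_x^{5/6})$ and $O(e_x^{5/4})$, respectively, because $m\leq5$ and $\sup_{B_x}|h|^4\lesssim e_x$.

For $m\geq2$ the term is thus bounded by a constant times
\[
c_x\hbar^{1/2}\xi_xe_x^{15/16}\leq c_x\hbar^{1/4}\big(e_x+\hbar^4\xi_x^{16}\big).
\]
For $m=1$ we use $\hbar^{i/2}\xi_xe_x^{1/2}\leq\hbar^{1/4}e_x+\hbar^{i-1/4}\xi_x^2$, where $i=2$ for cubic monomials and $i\geq3$ otherwise. These bounds are pathwise. For $P=W$ they show that $\E\|h\|_6^6<\infty$, since $V$ and $\|h\|^2_{H^1}$ are integrable. Taking expectations completes the proof.
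\end{proof}

In particular, for admissible states and $0\leq\mu\leq1$,
\begin{equation}\label{eq:rough}
\hbar\av{H_L-\mu Q}\geq\E\,S_\mu(h)-C\hbar^{1/4}\E\,e(h)-C\hbar^{11/4}L .
\end{equation}

\subsection{Localization in the Particle Positions}\label{sec:positions}
We fix $0<c_0\leq1/100$ with $g<\frac34(1-2c_0^2)$, and define
\[
\rho_x(y)=\sum_{n\in\Z}\frac1{\cosh(c_0(y-x+nL))},\qquad N_x=\dG(\rho_x),\qquad\cN_x=N_x+1 .
\]
The weight $\rho_x(y)$ is comparable to $e^{-c_0d(x,y)}$, and $|\rho_x'|\leq c_0\rho_x$, $|\rho_x''|\leq c_0^2\rho_x$. Localization errors will be expressed through
\[
\Theta_x=N_x+\hbar\cN_x^2+\hbar^2\cN_x^3 .
\]
On the line, the convolution kernels of the powers of $\omega$ satisfy, for $y\neq0$,
\begin{equation}\label{eq:kernels}
|\omega^{-1/2}(y)|+|\omega^{-3/2}(y)|+|\partial_y\omega^{-3/2}(y)|\lesssim|y|^{-1/2}e^{-|y|/2},\qquad|\omega(y)|\lesssim|y|^{-2}e^{-|y|/2}.
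\end{equation}
The kernels on $\T_L$ are their periodizations.

After diagonalizing $\sigma$, a vector $\Psi\in\cF_L$ is a function of a finite set $Y\subset\T_L\times\{\pm1\}$ of charged particles. The measure $dY$ is $dy_1\cdots dy_n/n!$ on $n$-particle configurations. The form $\av{\Psi,V\Psi}$ is the sum over $x$ of finitely many terms
\[
\hbar^{n/2-1}\int w_x(A,A')\,\overline{\Psi(Y\cup A)}\,\Psi(Y\cup A')\,dA\,dA'\,dY,\qquad|A|+|A'|=n\in\{4,6\}.
\]
Here $w_x$ vanishes unless $A$ and $A'$ have the same total charge. It is bounded by a multiple of the integral of $\prod_{y\in A\cup A'}|\omega^{-1/2}(z-y)|$ over $z$ in the cell of $x$. To treat $H_0$ alongside $V$, we add the case $n=2$. In this case $A=\{y\}$ and $A'=\{y'\}$ have equal charge, $y$ lies in the cell of $x$, and $w_x=d(y,y')^2|\omega(y-y')|$. We call all these pairs $(A,A')$ \emph{moves at $x$}, and let $r$ be the largest distance from $x$ of a point of $A\cup A'$. By \eqref{eq:kernels}, and since powers of the logarithm are locally integrable,
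\begin{equation}\label{eq:wnorm}
\|e^{r/4}w_x\|_2\lesssim1 .
\end{equation}

\begin{lem}\label{lem:kernel}
For $\Psi\in\cD$ and fixed $p\geq0$,
\[
\hbar^{n/2-1}\int e^{r/5}|w_x|\,\cN_0(Y)^p\,|\Psi(Y\cup A)|\,|\Psi(Y\cup A')|\,dA\,dA'\,dY\lesssim\av{\cN_0^p\,\Theta_x}.
\]
\end{lem}

\begin{proof}
Let $\rho_x(A)=\prod_{y\in A}\rho_x(y)$. By \eqref{eq:wnorm}, $e^{r/5}w_x\,\rho_x(A\cup A')^{-1/2}$ is bounded in $L^2$. We insert the factors $\cN_x(Y)^{\pm(|A'|-|A|)/4}$ and apply the Cauchy--Schwarz inequality, first in $(A,A')$ and then in $Y$. This bounds the integral by a constant times the geometric mean of
\[
\int\rho_x(A)\,\cN_x(Y)^{(|A'|-|A|)/2}\,\cN_0(Y)^p\,|\Psi(Y\cup A)|^2dA\,dY
\]
and the same expression with $A$ and $A'$ exchanged. Adding at most six particles changes $\cN_x$ and $\cN_0$ by bounded factors. So both expressions are $O(\av{\cN_0^p\cN_x^{n/2}})$, and they are $O(\av{\cN_0^pN_x})$ if $n=2$.
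\end{proof}

\begin{cor}[IMS Formula]\label{cor:IMS}
Let $F=(F_1,\dots,F_m)$ be a real function of $Y$, polynomially bounded in $|Y|$. Assume that for all moves at $x$,
\[
|F(Y\cup A)-F(Y\cup A')|\leq\kappa_x\,\cN_0(Y)^p\,e^{r/10},
\]
with an additional factor $d(y,y')$ on the right if $n=2$. Then, for $\Psi\in\cD$, we have $F_i\Psi\in\cD$ and
\[
\Big|\sum_i\av{F_i\Psi,KF_i\Psi}-\re\av{|F|^2\Psi,K\Psi}\Big|\lesssim\sum_x\kappa_x^2\av{\cN_0^{2p}\Theta_x}.
\]
\end{cor}

\begin{proof}
The function $F$ is Lipschitz in each particle position, so it preserves $\cD$. The difference on the left is obtained by multiplying each off-diagonal matrix element of $H_L$ by $-\frac12|F(Y\cup A)-F(Y\cup A')|^2$. Now apply Lemma \ref{lem:kernel}.
\end{proof}

\subsection{Local Particle Numbers}

\begin{prop}\label{prop:number}
For every set $\mathcal C$ of cells, $\sum_{x\in\mathcal C}N_x\lesssim K+\hbar^{7/4}|\mathcal C|$ as forms on $\cD$.
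\end{prop}

\begin{proof}
Let $\rho=c\sum_{x\in\mathcal C}\rho_x$, with $c$ independent of $\mathcal C$ and such that $\rho\leq1/2$. Let $\chi=1-\rho$ and $\mathcal A(\psi)=\int(1-\chi^2)(|\psi'|^2+|\psi|^2)$. Since $|\chi\chi''|\leq c_0^2(1-\chi^2)$,
\begin{equation}\label{eq:damp}
\|\omega\psi\|^2-\|\omega\chi\psi\|^2=\mathcal A(\psi)+\int\chi\chi''|\psi|^2\geq(1-c_0^2)\mathcal A(\psi).
\end{equation}
So $\chi$ is a contraction on $L^2$ and on $H^1$. By interpolation, $B=\omega^{1/2}\chi\omega^{-1/2}$ is a contraction on $L^2$.

The $B$-localization of a state in $\cD$ has energy at least $E_L$. It replaces $\varphi$ by $\chi\varphi$ in Wick products, and $H_0$ by $\dG(\omega^{-1/2}\chi\omega^2\chi\omega^{-1/2})$. Let $A$ be the form $f\mapsto\mathcal A(\omega^{-1/2}f)$. By \eqref{eq:damp},
\[
\av K\geq(1-c_0^2)\av{\dG(A)}+\frac1\hbar\Big\langle\int\wick{W(\phi)-W(\chi\phi)}\Big\rangle .
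\]
We keep $c_0^2\av{\dG(A)}$, and use $\hbar\av{\dG(A)}\geq\frac12\E\mathcal A(h)$, which follows from \eqref{eq:jensen}, for the rest. Let $\tilde U(t)=U(t)-c_0^2t^2$. By the choice of $c_0$ we have $t\tilde U'(t)\gtrsim t^2+t^6$, and therefore $\tilde U(t)-\tilde U(\chi t)\gtrsim\rho\,(t^2+t^6)$. Lemma \ref{lem:wick}, with $c_x=C\rho(x)$ and $c_x'=0$, now gives
\[
\av K\geq c_0^2\av{\dG(A)}+\frac{c-C\hbar^{1/4}}\hbar\,\E\int\rho\,\big(|h'|^2+|h|^2+|h|^6\big)-C\hbar^{7/4}|\mathcal C| .
\]
It remains to see that $\rho\lesssim A$. We write $\omega^{1/2}\psi=\omega^{-3/2}\psi-\partial_y\omega^{-3/2}\psi'$. By \eqref{eq:kernels} and Schur's test, both convolutions are bounded on $L^2(\rho\,dy)$. Hence $\int\rho|\omega^{1/2}\psi|^2\lesssim\mathcal A(\psi)$.
\end{proof}

\begin{prop}\label{prop:moments}
Let $m\geq1$, and let $\hbar$ be small depending on $m$. If $\lambda\geq1$ and $\Psi$ is a normalized vector in the spectral subspace $K\leq\lambda$, then $\av{\cN_x^m}\leq C_m\lambda^m$ for all $x$.
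\end{prop}

\begin{proof}
Let $\alpha_m$ be the supremum of $\av{\cN_x^m}$ over such $\Psi$. It is finite, since the spectral subspace is a finite-dimensional subspace of $\cD$. It is independent of $x$ by translation invariance. By Proposition \ref{prop:number}, $\cN_0\lesssim K+1$, so $\alpha_1\lesssim\lambda$.

For an integer $p\geq1$, Corollary \ref{cor:IMS} applies to $F=\cN_0^p$, with exponent $p-1$ and $\kappa_x=C_p\rho_0(x)$. Thus
\[
\av{\cN_0^{2p+1}}\lesssim\av{\cN_0^p\Psi,(K+1)\cN_0^p\Psi}\lesssim\big|\av{\cN_0^{2p}\Psi,(K+1)\Psi}\big|+\sum_x\rho_0(x)^2\av{\cN_0^{2p-2}\Theta_x}.
\]
The vector $(K+1)\Psi$ lies in the same spectral subspace. By H\"older's inequality,
\[
\alpha_{2p+1}\leq C_p\big(\lambda\,\alpha_{2p+1}^{1/2}\alpha_{2p-1}^{1/2}+\alpha_{2p}+\hbar^2\alpha_{2p+1}\big).
\]
We absorb the last term and use $\alpha_{2p}^2\leq\alpha_{2p+1}\alpha_{2p-1}$. This yields $\alpha_{2p+1}\leq C_p\lambda^2\alpha_{2p-1}$, and the claim follows by induction.
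\end{proof}

\section{Proof of Main Results}\label{sec:proof}

Let $\hbar k\to q>0$, and let $\mu$ and $u$ be as in Section \ref{sec:manifold} with $q_\hbar=\hbar k$. For $L\geq\ell$, let $\cW$ be the Weyl operator with $\cW^*\varphi\cW=\varphi+\hbar^{-1/2}u$ and $\cW^*\pi\cW=\pi+\hbar^{-1/2}\mu Ju$. Let
\[
R(y,v)=W(u+v)-W(u)-\nabla W(u)\cdot v-\tfrac12v\cdot W''(u)v,\qquad u=u(y).
\]
We define $H_2$ and $Q_1$ on $\cF_L$ by \eqref{eq:H2}. By \eqref{eq:profile},
\begin{align}
\cW^*(Q-k)\cW&=\hbar^{-1/2}Q_1+Q,\label{eq:shiftQ}\\
\cW^*\big(H_L-\mu(Q-k)\big)\cW&=\frac{\cE(\hbar k)}\hbar+H_2+\frac1\hbar\int\wick{R(y,\phi)}\,dy .\label{eq:shiftH}
\end{align}
Both identities hold up to constants and linear terms of size $O(e^{-c\ell})$, caused by the cutoff in $u$. These are absorbed in the error terms below, and we omit them.

\subsection{Upper Bound}\label{sec:upper}
Fix $\varepsilon>0$, and let $\Omega_0$ be the Fock vacuum on the line. Polynomials in the fields $\varphi(f)$, $f\in C_c^\infty(\R;\R^2)$, applied to $\Omega_0$ are a form core for $H_0$, and $\B$ is form-bounded by $H_0$. So there is such a polynomial $G$ with
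\[
\|G\Omega_0\|=1,\qquad\av{G\Omega_0,\B\,G\Omega_0}\leq\cE_1(q)+\varepsilon .
\]
We use the same $G$ on $\T_L$. In this subsection we take $c_0$ small compared with the decay rate of $u$.

We first note that $\Omega_L$ is locally close to the Fock vacuum. By Propositions \ref{prop:number} and \ref{prop:moments}, in the state $\Omega_L$ we have $\av{N_0}\lesssim\hbar^{7/4}$, and each moment of $N_0$ is bounded. Hence $\av{N_0^m}=o(1)$ for every $m\geq1$. Let $\mathcal P$ be a finite product of operators $\varphi(f)$, $\pi(f)$ and $\int f\,\wick{\varphi^\alpha}$ with $|\alpha|\leq5$, where each $f$ is a fixed test function or a polynomial in $u$ without constant term. We put $\mathcal P$ in normal order. Each non-constant term has a kernel $w$ with $\|w\,\rho_0(A\cup A')^{-1/2}\|_2\lesssim1$. Its expectation is therefore $O(\av{N_0^{|A|}}^{1/2}\av{N_0^{|A'|}}^{1/2})=o(1)$. The constant term converges to its value on the line. Thus
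\begin{equation}\label{eq:vacuum}
\av{\Omega_L,\mathcal P\,\Omega_L}=\av{\Omega_0,\mathcal P\,\Omega_0}+o(1).
\end{equation}

Let $z=\|u\|^{-2}(\av{u,\phi},\av{Ju,\phi})\in\R^2$. This vector rotates with the field, and
\[
\cW^*z\cW=e_1+\sqrt\hbar\,\|u\|^{-2}(\varphi(u),\varphi(Ju)).
\]
Let $\chi$ be smooth, equal to one near $e_1$, and supported in $|z-e_1|\leq1/2$. We set
\[
\Psi=\chi(z)\,\cW G\,\Omega_L,\qquad\Phi=\cW^*\Psi .
\]
After the shift, $1-\chi$ and the derivatives of $\chi$ are bounded by a multiple of any power of $\sqrt\hbar(|\varphi(u)|+|\varphi(Ju)|)$. By \eqref{eq:vacuum}, $\chi$ therefore does not affect the limits computed below, and $\|\Phi\|\to1$.

The vector $\Psi$ does not have a definite charge. Let $\Psi_n$ be its component of charge $n$, and let $\theta$ be the polar angle of $z$. Then $e^{i\theta}$ is smooth on the support of $\Psi_n$, and $e^{i(k-n)\theta}\Psi_n$ has charge $k$. We use these vectors as trial states and sum over $n$. Since $V$ commutes with $e^{i\theta}$, and since $\pi(\nabla\theta)$ and $\|\nabla\theta\|$ commute with $Q$,
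\begin{equation}\label{eq:trial}
M_L(k)\|\Psi\|^2\leq\av{\Psi,K\Psi}+\re\av{(k-Q)\Psi,\pi(\nabla\theta)\Psi}+\tfrac12\big\|\,\|\nabla\theta\|\,(k-Q)\Psi\big\|^2 .
\end{equation}
Here $\nabla\theta=\sqrt\hbar\,|u|\,Jz/(\|u\|^2|z|^2)$. A Taylor expansion at $z=e_1$ gives
\[
\cW^*\pi(\nabla\theta)\cW=\mu+\sqrt\hbar\,\frac{Q_1-2\mu\varphi(u)}{\|u\|^2}+O(\hbar),\qquad\cW^*\|\nabla\theta\|^2\cW=\frac\hbar{\|u\|^2}+O(\hbar^{3/2}).
\]
On the support of $\Phi$, the remainders are the stated powers of $\hbar$ times polynomials in $\varphi(u),\varphi(Ju),\pi(u),\pi(Ju)$ with bounded coefficients. So they are controlled by \eqref{eq:vacuum}. Also $\|Q\Phi\|\lesssim1$, because $Q$ is a derivation and $Q\Omega_L=0$. By \eqref{eq:shiftQ}, the right side of \eqref{eq:trial} therefore equals
\[
\av{\Psi,(K-\mu(Q-k))\Psi}+\beta\av{\Phi,\varphi(u)Q_1\Phi}-\frac{\|Q_1\Phi\|^2}{2\|u\|^2}+O(\sqrt\hbar).
\]
We drop the negative term. By \eqref{eq:shiftH}, the first term is $\hbar^{-1}\cE(\hbar k)\|\Phi\|^2$ plus the expectation in $\Phi$ of
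\[
K-\mu Q+\frac12\int\wick{\varphi\cdot W''(u)\varphi}+\frac1\hbar\int\wick{R(y,\phi)-W(\phi)}\,.
\]
Each monomial of $R-W$ has degree at least three and contains a factor $u$, so the last term contributes $O(\sqrt\hbar)$. Writing $\Phi=\tilde G\Omega_L$, we have $\av{\Phi,K\Phi}=\frac12\int\|\nabla\tilde G\|^2\Omega_L^2d\gamma$ and $Q\Phi=[Q,\tilde G]\Omega_L$. So \eqref{eq:vacuum} applies to the other three terms, and their sum converges to $\av{G\Omega_0,H_2G\Omega_0}$. We conclude that
\[
M_L(k)\leq\frac{\cE(\hbar k)}\hbar+\cE_1(q)+\varepsilon+o(1),
\]
which is the upper bound in \eqref{eq:main}.

\subsection{Reduction to a Finite Volume}\label{sec:reduction}
Let
\[
m(n)=\infspec H_\ell\big|_{Q=n},
\]
with no vacuum energy subtracted. The goal of this subsection is the following criterion.

\begin{prop}[Finite-Size Criterion]\label{prop:criterion}
Let $\lambda,\eta>0$, and let $\hbar$ be small depending on $\lambda$ and $\eta$. Let $f:\Z\to[0,\lambda/\hbar]$ be subadditive, with $f(0)=0$. If $m(n)\geq f(n)+\eta$ for all $n\neq0$, then $M_L(k)\geq f(k)$ for all $k\in\Z$ and all $L\geq\ell$.
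\end{prop}

In the next two lemmas $k$ is any non-zero integer with $M:=M_L(k)\leq\lambda/\hbar$, and constants may depend on $\lambda$. We work in the sector $Q=k$, and $P$ denotes the spectral projection onto $K\leq M+1$. By Proposition \ref{prop:moments},
\begin{equation}\label{eq:Theta}
P\Theta_xP\lesssim1/\hbar .
\end{equation}

For a configuration $Y$, let $\Sigma_Y:\R\to\Z$ be the cumulative charge of its periodic extension. This is the step function, defined up to an additive constant, that jumps by $\pm1$ at each particle of charge $\pm1$. For an interval $I\subset\R$ we define
\[
\iota_I(Y)=1-\max_{n\in\Z}\frac{|\{y\in I:\Sigma_Y(y)=n\}|}{|I|}.
\]
If two points are chosen independently and uniformly in $I$, the charge between them is non-zero with probability at least $\iota_I$. On the other hand, a small neutral cluster, such as those created by $V$, has little effect on $\iota_I$.

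\begin{lem}\label{lem:chase}
There are an interval $I$ of length $\ell/3$ and a normalized vector $\Phi=P\Phi$ in which $\av K\leq M+C\hbar^{1/2}$ and $\av{\iota_I}\geq1/9$.
\end{lem}

\begin{proof}
We need three properties of $\iota_I$.

(i) If $|I|\geq2L$, then $\iota_I\geq1/2$. Indeed, $\Sigma_Y(y+L)=\Sigma_Y(y)+k$ with $k\neq0$, so each level set has measure at most $L$.

(ii) Cover $I$ by seven subintervals $I_1,\dots,I_7$ of length $|I|/4$, each shifted by $|I|/8$ from the previous one. If $\iota_I\geq s$ with $s\leq1/4$, then $\iota_{I_j}\geq s$ for some $j$. Otherwise, on each $I_j$ the function $\Sigma_Y$ takes one value outside a fraction smaller than $s$. Consecutive intervals overlap in half their length, so these values agree. Since $I_1,I_3,I_5,I_7$ partition $I$, we would get $\iota_I<s$.

(iii) Let $R=|I|\leq8L$. A move at $x$ conserves charge, so it changes $\Sigma_Y$ only on $[x-r,x+r]+L\Z$. It thus changes $\iota_I$ by at most
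\[
CR^{-1}r\,\mathbf 1_{d(x,I)\leq r}\lesssim R^{-1}e^{-d(x,I)/20}e^{r/10},
\]
where $I$ is projected to $\T_L$. If $n=2$, only the arc between $y$ and $y'$ is affected, and we gain a factor $d(y,y')$.

Let $\bar K=\min\{K-M,1\}$, so that $0\leq\bar K\leq1$. Let $\varepsilon(R,s)$ be the infimum of $\av{\Psi,\bar K\Psi}$ over all intervals $I$ of length $R$ and all normalized $\Psi$ supported in $\{\iota_I\geq s\}$. We claim that for $1\leq R\leq8L$ and $0<b<s\leq1/4$,
\begin{equation}\label{eq:step}
\varepsilon(R/4,s-b)\leq2\varepsilon(R,s)+\frac C{b^2R\hbar}.
\end{equation}
Let $g_j=\min\{1,(\iota_{I_j}-s+b)_+/b\}$ for $1\leq j\leq7$, let $g_0=1-\max_{j\geq1}g_j$, and let $F_j=g_j/(\sum_{i=0}^7g_i^2)^{1/2}$. By (iii), Corollary \ref{cor:IMS} applies with $p=0$ and $\kappa_x=C(bR)^{-1}e^{-d(x,I)/20}$. With \eqref{eq:Theta} we obtain
\begin{align*}
\sum_{j=0}^7\|\bar K^{1/2}F_j\Psi\|^2&\leq2\sum_{j=0}^7\av{F_jP\Psi,(K-M)F_jP\Psi}+2\|(1-P)\Psi\|^2\\
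&\leq2\av{P\Psi,(K-M)P\Psi}+2\|(1-P)\Psi\|^2+\frac C{b^2R\hbar}=2\av{\Psi,\bar K\Psi}+\frac C{b^2R\hbar}.
\end{align*}
If $\Psi$ is supported in $\{\iota_I\geq s\}$, then $F_0\Psi=0$ by (ii). For $j\geq1$, the vector $F_j\Psi$ is supported in $\{\iota_{I_j}\geq s-b\}$. This proves \eqref{eq:step}.

Let $R_i=4^i\ell/3$ and $b_i=4^{-i/8}/100$, so that $\sum_{i\geq1}b_i<1/8$. We start from the index $i$ with $2L\leq R_i<8L$, for which $\varepsilon(R_i,1/4)=0$ by (i), and iterate \eqref{eq:step} down to $R_0$. This gives
\[
\varepsilon(\ell/3,1/8)\lesssim\sum_{i\geq1}\frac{2^i}{b_i^2R_i\hbar}\lesssim\frac1{\ell\hbar}\sum_{i\geq1}2^{-i/2}\lesssim\hbar^{1/2}.
\]
We take an approximate minimizer $\Psi$. Then $\|(1-P)\Psi\|^2\lesssim\hbar^{1/2}$, and $\Phi=P\Psi/\|P\Psi\|$ has the required properties.
\end{proof}

Next we cut a random piece out of $I$ and move it to $\T_\ell$.

\begin{lem}\label{lem:cut}
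There is a probability distribution $p$ on $\Z$ with $p(0)\leq9/10$ such that
\[
M_L(k)\geq\sum_np(n)\big[m(n)+M_L(k-n)\big]-C\hbar^{1/8}.
\]
\end{lem}

\begin{proof}
Let $I$ and $\Phi$ be as in Lemma \ref{lem:chase}. We average over the cells within distance $\ell/3$ of $I$. By Proposition \ref{prop:number}, the average of $\av{N_x}$ is $O(\hbar^{1/2})$. By Proposition \ref{prop:moments} and H\"older's inequality, the average of $\hbar^2\av{N_x^3}\leq\hbar^2\av{N_x}^{3/4}\av{N_x^9}^{1/4}$ is $O(\hbar^{1/8})$. Hence the average of $\av{\Theta_x}$ is $O(\hbar^{1/8})$.

For $y_1<y_2$ in $I$, let $j_1=\cos\vartheta$ and $j_2=\sin\vartheta$, where $\vartheta(y)=\frac\pi2\min\{1,d(y,[y_1,y_2])\}$. Let $\Gamma:\cF_L\to\cF_L\otimes\cF_L$ be the second quantization of the isometry $\psi\mapsto j_1\psi\oplus j_2\psi$. It preserves the total charge. We compare $H_L$ with $\Gamma^*(H_L\otimes1+1\otimes H_L)\Gamma$. In the difference, the kernels of $V$ are multiplied by $1-\prod j_1-\prod j_2$, with products over $A\cup A'$. The kernel of $\omega$ is multiplied by $\frac12\sum_i(j_i(y)-j_i(y'))^2\lesssim d(y,y')^2$. For a move at $x$, both factors vanish unless $d(x,\{y_1,y_2\})\leq r+1$. By Lemma \ref{lem:kernel},
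\begin{equation}\label{eq:cuterror}
\big|\av{H_L}-\av{\Gamma\Phi,(H_L\otimes1+1\otimes H_L)\Gamma\Phi}\big|\lesssim\sum_xe^{-d(x,\{y_1,y_2\})/5}\av{\Theta_x}.
\end{equation}

All particles in the first factor lie in an interval of length $\ell/3+2$. We can therefore regard $\Gamma\Phi$ as a vector in $\cF_\ell\otimes\cF_L$. On this interval the kernels of $H_L$ and $H_\ell$ differ only by periodic images, which are $O(e^{-c\ell})$ in $L^2$ by \eqref{eq:kernels}. The third moment of the number of particles in the interval is $O((\ell/\hbar)^3)$. So replacing $H_L\otimes1$ by $H_\ell\otimes1$ causes an error $O(e^{-c\ell}(\ell/\hbar)^3)$. If $p_{y_1,y_2}$ denotes the distribution of the charge of the first factor, then
\[
\av{\Gamma\Phi,(H_\ell\otimes1+1\otimes K)\Gamma\Phi}\geq\sum_np_{y_1,y_2}(n)\big[m(n)+M_L(k-n)\big].
\]

We now average over the two points, chosen independently and uniformly in $I$, and let $p$ be the average of $p_{y_1,y_2}$. The right side of \eqref{eq:cuterror} becomes $O(\hbar^{1/8})$. The charge of the first factor is $\Sigma_Y(y_2)-\Sigma_Y(y_1)$, unless $Y$ has a particle within distance one of $y_1$ or $y_2$. The latter event has averaged probability $O(\hbar^{1/2})$. Hence $1-p(0)\geq\av{\iota_I}-C\hbar^{1/2}\geq1/10$.
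\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:criterion}]
Suppose that $\Delta=\sup_k(f(k)-M_L(k))>0$. Since $H_L$ has compact resolvent, $M_L(k)\to\infty$ as $|k|\to\infty$, so the supremum is attained at some $k$. Necessarily $k\neq0$ and $M_L(k)\leq\lambda/\hbar$. By \eqref{eq:rough} with $\mu=0$, we have $m(0)\geq-C\hbar^{1/4}$. Lemma \ref{lem:cut} and subadditivity then give
\[
f(k)-\Delta=M_L(k)\geq\sum_np(n)\big[f(n)+f(k-n)-\Delta\big]+\frac\eta{10}-C\hbar^{1/8}\geq f(k)-\Delta+\frac\eta{10}-C\hbar^{1/8}.
\]
This is impossible for small $\hbar$.
\end{proof}

\subsection{Final Lower Bound}\label{sec:lower}
It remains to estimate $m(n)=m(-n)$. The criterion requires bounds for all charges, including the very small and the very large ones.

\begin{prop}\label{prop:small}
Let $\hbar\to0$ along a sequence, and let $k=k(\hbar)\geq0$ be integers.
\begin{enumerate}
\item[(a)] In all cases, $m(k)\geq k/2-o(1)$.
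\item[(b)] If $\hbar k\to q\in(0,\infty)$, then $m(k)\geq\hbar^{-1}\cE(\hbar k)+\cE_1(q)-o(1)$.
\item[(c)] If $\hbar k\to0$, then $m(k)\geq\nu k-o(1)$ for every fixed $\nu\in(0,1)$.
\end{enumerate}
\end{prop}

For the proof we work on $\T_\ell$. Since $\mu_0>1/2$, we have $S_\nu(h)\gtrsim e(h)$ for $0\leq\nu\leq1/2$. So \eqref{eq:rough} implies that, in all admissible states,
\begin{equation}\label{eq:coercive}
\hbar\av{H_\ell-\nu Q}\geq c\,\E\,e(h)-C\hbar^{5/4},\qquad0\leq\nu\leq1/2 .
\end{equation}
This proves (a).

For (b) and (c), let $\Psi\in\cD$ be a normalized ground state of $H_\ell$ in the sector $Q=k$. If $f_i$ are finitely many real functions of $\varphi$ with bounded gradients and $\sum f_i^2=1$, then
\begin{equation}\label{eq:IMSQ}
m(k)=\sum_i\av{f_i\Psi,H_\ell f_i\Psi}-\frac12\sum_i\int\|\nabla f_i\|^2|\Psi|^2d\gamma .
\end{equation}
We call the normalized vectors $f_i\Psi/\|f_i\Psi\|$ \emph{pieces}. They are admissible. They need not have charge $k$, but every piece $\Psi'$ satisfies
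\begin{equation}\label{eq:constraint}
\re\av{F\Psi',(Q-k)\Psi'}=0
\end{equation}
in the form sense, for all real bounded $F$ with bounded gradient. Indeed, $Q$ is $-i$ times a real derivation. So its commutator with $f_i$ is a purely imaginary function, and does not contribute to the real part. In particular, $\av Q=k$ in every piece.

We fix a small $\delta>0$, then a large $\Lambda\geq1/\delta$, and then let $\hbar\to0$. Constants $C$ do not depend on $\delta$ or $\Lambda$. A subscript $\Lambda$ denotes convolution with a smooth even probability density supported in $[-1/\Lambda,1/\Lambda]$. The supremum of $|X_\Lambda|$ over a cell has bounded moments of all orders. Hence, for fixed $\varepsilon>0$ and every $p$,
\begin{equation}\label{eq:noise}
\mathbb P\big(\sqrt\hbar\|X_\Lambda\|_\infty>\varepsilon\big)+\E\int\big(\sqrt\hbar|X_\Lambda|-\varepsilon\big)_+^2=O(\hbar^p).
\end{equation}
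The functions $\|\phi_\Lambda\|_\infty$ and $\dist_\infty(\phi_\Lambda,\cO_\ell)$ have gradients of order $\sqrt\hbar$. So partitions of unity in these variables, on scales independent of $\hbar$, cost $o(1)$ in \eqref{eq:IMSQ}. To prove (b), we first separate in this way an inner region, where $\dist_\infty(\phi_\Lambda,\cO_\ell)\leq\delta$, from an outer region, where this distance is at least $\delta/2$.

\subsubsection{The Inner Region}
We begin with the anharmonic terms.

\begin{lem}\label{lem:remainder}
Let $\Phi$ be admissible and supported in $\{\|\phi_\Lambda\|_\infty\lesssim\delta\}$. Then
\[
\frac1\hbar\Big\langle\int\wick{R(y,\phi)}\,dy\Big\rangle\geq-C\delta\av{H_0}-o(1).
\]
The same holds with $W$ in place of $R$, which corresponds to $u=0$.
\end{lem}

\begin{proof}
We have $R(y,v)\geq c|v|^6-C\min\{|v|^2,|v|^3\}$. By the support condition, almost surely $|h|\leq C\delta+\tilde h$, where $\tilde h=|h-h_\Lambda|+(\sqrt\hbar|X_\Lambda|-\delta)_+$. Hence $\min\{|h|^2,|h|^3\}\lesssim\delta|h|^2+\tilde h^2$. Since $\|h-h_\Lambda\|\leq\delta\|h'\|$, \eqref{eq:noise} gives
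\[
\E\int R(y,h)\,dy\geq c\,\E\|h\|_6^6-C\delta\,\E\|h\|_{H^1}^2-o(\hbar).
\]
We apply Lemma \ref{lem:wick} with $c_x\lesssim1$ and $\sum_xc_x'\lesssim1$. Its error is $O(\hbar^{1/4}\E\,e(h)+\hbar^{5/4})$. Finally, $\E\|h\|_{H^1}^2\leq2\hbar\av{H_0}$ by \eqref{eq:free}.
\end{proof}

In the inner region the coordinates $\tau(\phi_\Lambda)$ of Lemma \ref{lem:tube} are defined, and their gradient with respect to $\varphi$ is at most $C\sqrt\hbar$. We subdivide the region by a partition of unity in $\tau$ on the scale $\delta^{-1/4}\sqrt\hbar$. This costs at most $C\delta^{1/2}$ in \eqref{eq:IMSQ}.

Consider one of the resulting pieces $\Psi'$. By symmetry we may assume that $|\tau|\lesssim\delta^{-1/4}\sqrt\hbar$ on its support. By Lemma \ref{lem:tube}, we have there
\[
\|\phi_\Lambda-u\|_\infty\lesssim\delta,\qquad|\av{\phi_\Lambda-u,u'}|+|\av{\phi_\Lambda-u,Ju}|\lesssim\delta^{-1/4}\sqrt\hbar .
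\]
Let $\Phi=\cW^*\Psi'$. It is admissible, since $\cW$ preserves the form domain of $H_0$ and $|\Phi|$ is bounded by a multiple of $|\cW^*\Psi|$, with $\cW^*\Psi\in\cD$. Expectations now refer to $\Phi$. The function $u_\Lambda-u$ is $O(\delta)$ in $H^1$, and it is orthogonal to $u'$ and $Ju$. So, on the support of $\Phi$,
\[
\|\phi_\Lambda\|_\infty\lesssim\delta,\qquad|\varphi(u'_\Lambda)|+|\varphi(Ju_\Lambda)|\lesssim\delta^{-1/4}.
\]
In particular,
\begin{equation}\label{eq:Z}
\av Z\lesssim\delta^{-1/2}+\delta^2\av{N+1}.
\end{equation}

Next we use the charge constraint. The function $F=\sqrt\hbar\,\varphi(u_\Lambda)=\av{\phi_\Lambda,u}$ is $O(\delta)$ on the support of $\Phi$, and we truncate it elsewhere. Its gradient is $O(\sqrt\hbar)$. By \eqref{eq:constraint} and \eqref{eq:shiftQ},
\[
\big|\re\av{\varphi(u_\Lambda)\Phi,Q_1\Phi}\big|=\big|\re\av{F\Phi,Q\Phi}\big|\leq\|N^{1/2}F\Phi\|\,\|N^{1/2}\Phi\|\lesssim\delta\av{N+1}.
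\]
The same bound holds with $u$ in place of $u_\Lambda$. We can thus replace $H_2$ by $\B_\ell$ at the cost $C\delta\av{N+1}$. Since $\av{\Psi',(Q-k)\Psi'}=0$, \eqref{eq:shiftH} and Lemma \ref{lem:remainder} give
\[
\av{\Psi',H_\ell\Psi'}\geq\frac{\cE(\hbar k)}\hbar+\av{\B_\ell}-C\delta\av{H_0+1}.
\]
We apply Corollary \ref{cor:circle} with $t=C_1\delta$, together with \eqref{eq:Z}. If $C_1$ is a large constant and $\delta$ is small, the term $tc\av{H_0}$ absorbs all errors proportional to $\av{H_0}$ or $\av N$. Therefore
\begin{equation}\label{eq:inner}
\av{\Psi',H_\ell\Psi'}\geq\frac{\cE(\hbar k)}\hbar+\cE_1(q)-C\delta^{1/2}.
\end{equation}

\subsubsection{The Outer Region}
We apply Lemma \ref{lem:gap} with $\delta/4$ in place of $\delta$, and denote the resulting quantities by $c_\delta$, $\delta'$ and $\mu_s$. We may assume $c_\delta\leq1$ and $\delta'\leq\delta/2$. We subdivide the outer region so that each piece is supported in $\{|\|\phi_\Lambda\|_\infty-s|\leq\delta'/2\}$ for some $s$, or in $\{\|\phi_\Lambda\|_\infty\geq2\}$. Since $\mu_s$ is constant for $s\geq1$, a single multiplier $\mu_s$ serves for each piece. We claim that in each of them
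\begin{equation}\label{eq:outer}
\hbar\av{H_\ell}\geq\cE(q)+c_\delta/2 .
\end{equation}

By \eqref{eq:coercive} with $\nu=0$, we may assume that $\E\,e(h)\leq C$. Since $\av Q=k$, \eqref{eq:rough} then gives $\hbar\av{H_\ell}\geq\mu_sq+\E\,S_{\mu_s}(h)-o(1)$. All terms of $S_{\mu_s}$ except the quartic one are convex, so they decrease under mollification. The quartic term changes by at most $C\|h-h_\Lambda\|\,\|h\|_6^3\lesssim e(h)/\Lambda$. Thus
\[
\hbar\av{H_\ell}\geq\E\big[\mu_sq+S_{\mu_s}(h_\Lambda)\big]-C/\Lambda-o(1).
\]
If $\sqrt\hbar\|X_\Lambda\|_\infty\leq\delta'/2$, Lemma \ref{lem:gap} applies to $v=h_\Lambda$. On the complementary event we use $S_{\mu_s}\geq-C\ell$ and \eqref{eq:noise}. This proves \eqref{eq:outer} if $\Lambda$ is large enough.

\subsubsection{Proof of Proposition \ref{prop:small}}
Part (b) follows from \eqref{eq:IMSQ}, \eqref{eq:inner} and \eqref{eq:outer}, since $\delta$ can be taken arbitrarily small.

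For (c) we use two pieces, supported in $\{\|\phi_\Lambda\|_\infty\leq\delta\}$ and $\{\|\phi_\Lambda\|_\infty\geq\delta/2\}$. In the first, Lemma \ref{lem:remainder} and $|Q|\leq H_0$ give
\[
\av{H_\ell}=\nu k+\av{H_0-\nu Q}+\av V\geq\nu k+(1-\nu-C\delta)\av{H_0}-o(1),
\]
which suffices if $\delta$ is small. In the second, \eqref{eq:noise} shows that $\|h\|_\infty\geq\delta/4$ with probability at least $1/2$. By \eqref{eq:coercive}, $\av{H_\ell}\gtrsim\delta^2/\hbar$, which exceeds $k$ for small $\hbar$. \qed

\subsubsection{Proof of Theorem \ref{theo:main}, Lower Bound}
Let $\hbar k\to q>0$, and let $0<3\eta<1-\cE(q)/q$. We apply Proposition \ref{prop:criterion} to the subadditive function
\begin{equation}\label{eq:f}
f(n)=\Big(\frac{\cE(\hbar k)}\hbar+\cE_1(q)-2\eta\Big)\min\Big\{\frac{|n|}k,1\Big\}.
\end{equation}
We have to check that $m(n)\geq f(n)+\eta$ for all $n\geq1$ if $\hbar$ is small. If this fails, it fails along a sequence $\hbar\to0$, $n=n(\hbar)$, with $\hbar n\to q'\in[0,\infty]$. Proposition \ref{prop:small} excludes each case:
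\begin{itemize}
\item If $q'=\infty$, then $\hbar m(n)\to\infty$ by (a), while $\hbar f$ is bounded.
\item If $q'=0$, then (c) with $\nu=1-\eta$ gives $m(n)-f(n)\geq2\eta n-o(1)$.
\item If $q'\in(0,\infty)$ and $q'\neq q$, then (b) gives $\liminf\hbar(m(n)-f(n))\geq\cE(q')-\cE(q)\min\{q'/q,1\}$. This is positive, since $\cE$ is strictly increasing and strictly concave with $\cE(0)=0$.
\item If $q'=q$, then (b) and $\cE(\hbar n)\geq\cE(\hbar k)\min\{n/k,1\}$ give $m(n)-f(n)\geq2\eta-o(1)$.
\end{itemize}
Hence $M_L\geq f$ for all $L\geq\ell$ and small $\hbar$. We evaluate this at $n=k$. Since $\eta$ is arbitrary, the proof of Theorem \ref{theo:main} is complete. \qed

\subsubsection{Proof of Corollary \ref{cor:stability}}
The bound $M_L\geq f$, with $f$ as in \eqref{eq:f}, is available for every positive value of the classical charge. We apply it to the points of an arbitrarily fine finite grid in $(0,2q]$. Since $\cE(t)/t$ extends continuously to $t=0$ with value $1$, this gives
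\begin{equation}\label{eq:allcharges}
\hbar M_L(n)\geq(1-o(1))\,\cE(\min\{\hbar|n|,2q\}),
\end{equation}
uniformly in $n\in\Z$ and $L\geq\ell$.

It suffices to prove the claim along sequences of decompositions in which the largest part, $n_1$, satisfies $\hbar n_1\to q_1\in[0,\infty]$. If $q_1>q$, then $M_L(n_1)$ alone exceeds $M_L(k)$ by a term of order $1/\hbar$. If $q_1<q$, then \eqref{eq:allcharges} and concavity give $\hbar\sum_iM_L(n_i)\geq(1-o(1))\,q\,\cE(q_1)/q_1$. Since $\cE(q_1)/q_1>\cE(q)/q$, the difference is again of order $1/\hbar$.

If $q_1=q$, let $j=\max\{1,|k-n_1|\}$, so that $j\leq\sum_{i\geq2}|n_i|$ and $\hbar j\to0$. The right side of \eqref{eq:allcharges} is subadditive and non-decreasing in $|n|$. Hence $\sum_{i\geq2}M_L(n_i)\geq(1-o(1))j$. On the other hand, Theorem \ref{theo:main} gives $M_L(k)-M_L(n_1)\leq(\mu(q)+o(1))j$. The difference is at least $(1-\mu(q)-o(1))j$, as required. \qed

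\end{document}
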